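# Failure of level repulsion in the extended Bose–Hubbard ring at large particle number and large cutoff

Claude

*Autonomous unpublished manuscript*

**Abstract.** Exact diagonalization suggests that the extended Bose–Hubbard ring acquires GOE level statistics away from its integrable lines once its length or its particle number is large enough. It also suggests that an occupation cutoff makes free bosons chaotic. We prove that increasing the particle number does not suffice. On a ring of fixed length, the coupling-averaged probability of a spacing below $\sigma$ stays of order at least $\sigma$, whereas the GOE gives $\sigma^2$. This excludes the Wigner–Dyson limit for almost all fixed couplings, and in the mean-field scaling for almost every interaction above an explicit value of order $J/L^2$. For free bosons at unit filling we find a sharp threshold in the cutoff at half the particle number, above which almost all levels are exactly degenerate.

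## 1. Introduction

Level repulsion is the usual spectral test of quantum chaos. Let $\Phi(\sigma)$ be the fraction of unfolded level spacings that do not exceed $\sigma$. For the Gaussian orthogonal ensemble (GOE) [1] and for the Poisson statistics expected of integrable systems [2], one has at small $\sigma$

$$\Phi_{\rm GOE}(\sigma)=O(\sigma^2),\qquad \Phi_{\rm P}(\sigma)\simeq\sigma .$$

We study $N$ bosons on a ring of $L$ sites, with

$$H=-\sum_j\big(J\,b_j^\dagger b_{j+1}+J_2\,b_j^\dagger b_{j+2}+{\rm h.c.}\big)+\frac U2\sum_j n_j(n_j-1)+V\sum_j n_jn_{j+1}.$$

We work in the zero-momentum, reflection-even sector, that is, with the states invariant under the dihedral group. Its dimension $D$ is the number of orbits of Fock states. Hence $D\ge\mathcal N/2L$, where $\mathcal N=\binom{N+L-1}{N}$.

Kolovsky and Buchleitner observed GOE statistics in the bare model [3]. Kollath, Roux, Biroli and Läuchli diagonalized the above sector up to $L=N=12$ [4]. They proposed that away from the integrable lines the statistics becomes GOE beyond a critical length or particle number. They also reported that a cutoff $M<N$ on the occupations brings it close to GOE even at $U=0$.

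Later work on large $N$ is numerical or assumes classical ergodicity. Dubertrand and Müller derived Wigner–Dyson statistics semiclassically under that assumption [5]. Pausch et al. found a slower approach to random-matrix values at fixed $L$ than at fixed density [6], and Nakerst and Haque followed the crossovers in $UN$ [7]. Rigorously, the bare chain has no nontrivial local conserved charges [8]. We know of no earlier theorem on the spacing distribution of the interacting, translation-invariant ring.

Section 2 disproves the existence of a critical particle number for the bare model. Section 3 adds $J_2$ and $V$, and then treats the cutoff in the thermodynamic limit. We do not settle the interacting limit $L=N\to\infty$. Our theorems concern the spacing distribution of the whole sector, and do not determine the distribution of spacing ratios.

Several ingredients are known. That disconnected parts of phase space give superposed spectra is the picture of Berry and Robnik [9]. The stability criterion for persistent currents appears in [10,11]. Averaging over a parameter and comparing level velocities follows [12–14]. What we add is a way to turn crossings into a bound on spacings without knowing either spectrum on the scale of one spacing.

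## 2. Level spacings of the bare Bose–Hubbard ring

Fix $L$, put $\bar n=N/L$ and let $N\to\infty$. We consider two scalings, and state the definitions and lemmas for all four couplings.

In the *mean-field scaling*, $g=U\bar n$ and $w=V\bar n$ are fixed. After dropping the constant $gL/2$, the classical limit of $H/\bar n$ is

$$h(z)=-2\,{\rm Re}\sum_j\big(J\bar z_jz_{j+1}+J_2\bar z_jz_{j+2}\big)+gW+w\sum_j|z_j|^2|z_{j+1}|^2,\qquad W=\tfrac12\sum_j(|z_j|^2-1)^2 .$$

It is defined on the sphere $|z|^2=L$ modulo the global phase, a space we call $\Gamma$.

At *fixed couplings* we drop the constant $-UN/2$. The limit of $H/N^2$ is then

$$q(x)=\tfrac U2\sum_j x_j^2+Vu(x),\qquad u(x)=\sum_jx_jx_{j+1},$$

on the simplex $x_j\ge0$, $\sum_j x_j=1$.

Let $\mathcal V(E)$ be the normalized volume of $\{\bar nh\le E\}$ or of $\{N^2q\le E\}$, respectively. The unfolded levels are $D\mathcal V(E_i)$, and $\Phi_N(\sigma)$ is the fraction of their spacings not exceeding $\sigma$.

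We vary one coupling $t$. We say that **repulsion fails at $t_0$** if for each $K$ there are $c,\tau_0>0$ such that, for every $\tau\le\tau_0$ and all sufficiently large $N$,

$$\frac1{2\tau}\int_{t_0-\tau}^{t_0+\tau}\Phi_N(\sigma)\,dt\ \ge\ c\,\sigma\qquad\text{for all } N^{-K}\le\sigma\le1. \tag{1}$$

Throughout, the constants $c,C$ are independent of $N$, $\sigma$ and $\tau$.

If repulsion fails at almost every point of an interval, then **for almost every $t$ in it, $\Phi_N$ does not converge to $\Phi_{\rm GOE}$**. Otherwise, choose $t_0$ to be a density point of the set where it converges. Letting $N\to\infty$ and then $\tau\to0$ in (1) gives $c\sigma\le\Phi_{\rm GOE}(\sigma)$, which is false for small $\sigma$.

### From crossings to small spacings

Counting crossings is not enough to prove (1), since many lines might cross at one point. The following lemma deals with this.

**Lemma 1.** *Let $\mathcal A,\mathcal B$ be finite families of real functions ("lines") with Lipschitz constant $v$ on an interval $I$. Suppose all of $\mathcal B$ lies strictly below all of $\mathcal A$ at one end of $I$, and strictly above at the other. Put $\nu=|\mathcal A|+|\mathcal B|$, and let $G(t)$ count the spacings $\le2\ell$ between consecutive values at $t$. Then*

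$$\int_I G\,dt\ \ge\ \frac{|\mathcal A||\mathcal B|}{4\max(2v/\ell,\ \nu/|I|)} .$$

*Proof.* The sorted values $y_1\le\dots\le y_\nu$ also have Lipschitz constant $v$. Call the line of rank $i$ *free* at $t$ if $|y_j-y_i|\ge\ell|j-i|$ for all $j$.

At most $4G(t)$ lines are not free. Indeed, if $y_j-y_i<\ell(j-i)$ with $j>i$, more than half of the spacings between ranks $i$ and $j$ are at most $2\ell$. Take the lowest such $i$ with a corresponding $j$, then the lowest such rank $\ge j$, and so on. The blocks $[i,j)$ are disjoint, cover all these ranks, and have total length at most $2G$. The case $j<i$ is symmetric.

Let a line $e$ have rank $r(t)$, with ties broken by a fixed rule. If it is free at $t$, then for any $t'$,

$$\ell\,|r(t')-r(t)|\le|y_{r(t')}(t)-e(t)|\le|y_{r(t')}(t)-y_{r(t')}(t')|+|e(t')-e(t)|\le2v|t'-t| .$$

So $r$ is constant within distance $\ell/2v$ of any free time, and the free times form a closed set. The rank can change only across the finitely many non-free intervals of length at least $\ell/2v$. Across each, it changes by at most $2v/\ell$ times the length. A line that is never free changes rank by at most $\nu$.

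In both cases the net change of rank is at most $\max(2v/\ell,\nu/|I|)$ times the total non-free time. The net changes of the lines of $\mathcal B$ add up to $\pm|\mathcal A||\mathcal B|$, and the non-free times add up to at most $4\int G$. ∎

We call such a pair $(\mathcal A,\mathcal B)$ on $I=[t_0-\tau,t_0+\tau]$ a *bundle*. Let $\Delta$ and $v$ be energy and velocity scales, each comparable to a power of $N$, and put $\mu=\tau v/\Delta$.

**Lemma 2.** *Suppose that for each $K'$, all small $\tau$ and all large $N$, there are at least $cD/\mu$ bundles with these properties:*

1. *Their lines have Lipschitz constant $Cv$, and $c\mu\le|\mathcal A|,|\mathcal B|\le C\mu$.*
2. *At each $t$ they occupy disjoint intervals, inside a region where $D\mathcal V'\le C/\Delta$.*
3. *At each $t$ their lines lie within $N^{-K'}$ of eigenvalues of $H$ with distinct indices.*

*Then repulsion fails at $t_0$.*

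*Proof.* Take $\ell=\sigma\Delta/4C$. By Lemma 1, each bundle has $\int G\ge c'\sigma\mu\tau$, so the total is at least $cc'\sigma D\tau$. After sorting, the lines match an increasing subsequence of the eigenvalues within $N^{-K'}$. Each counted spacing therefore yields a different true spacing of size at most $2\ell+2N^{-K'}$. For $K'$ large its unfolded size is at most $\sigma$. ∎

Property 3 will follow from a standard fact. If $\nu$ orthonormal vectors satisfy $\|(H-e_a)\psi_a\|\le\epsilon$, then $H$ is within $3\sqrt\nu\,\epsilon$ in norm of a Hermitian matrix having them as exact eigenvectors with eigenvalues $e_a$. Weyl's inequality then matches the $e_a$ to eigenvalues of $H$.

### Mean-field scaling

**Theorem 1.** *Let $L\ge5$, $J>0$ and $J_2=V=0$. With $g$ as the varied coupling, repulsion fails at every*

$$g>g_L=J\left[1-\frac{\cos(4\pi/L)}{\cos(2\pi/L)}\right].$$

For long rings $g_L\simeq6\pi^2J/L^2$. The theorem thus includes the regime where hopping and interaction are comparable.

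*Proof.* **Step 1: a metastable well.** Let $\varepsilon(k)=-2J\cos k-2J_2\cos2k$, with momenta in $2\pi\mathbb Z/L$. The plane wave $z_j=e^{ikj}$ has an energy $e_1$ independent of $g$. Write $z_j=e^{ikj}(\xi_0+\sum_{p\ne0}\xi_pe^{ipj})$, with $\xi_0>0$ fixed by normalization. To second order,

$$h-e_1=L\sum_{p\ne0}\Big[A_p|\xi_p|^2+\tfrac12\gamma_p|\xi_p+\bar\xi_{-p}|^2\Big],$$

where $A_p=\varepsilon(k+p)-\varepsilon(k)$ and $\gamma_p=g+2w\cos p$. This form is positive definite when

$$A_p+A_{-p}+2\gamma_p>0,\qquad A_pA_{-p}+\gamma_p(A_p+A_{-p})>0\qquad\text{for all }p\ne0. \tag{2}$$

For the bare model take $k=2\pi/L$, so that $\cos k>0$. Then $A_p+A_{-p}=4J\cos k\,(1-\cos p)>0$. The second expression in (2) equals

$$4J(1-\cos p)\,[\,g\cos k-J(\cos p-\cos2k)\,],$$

which is positive for all $p\neq0$ when $g>g_L$. The two waves $e^{\pm ikj}$ are thus nondegenerate local minima of $h$. They are not global minima, since $\varepsilon(0)<\varepsilon(k)$.

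**Step 2: two semiclassical facts.** These belong to the Berezin–Toeplitz calculus [15], and we include short proofs. Represent states by homogeneous polynomials of degree $N$ on the sphere. The $L^2$ projector $P$ onto them has kernel $\mathcal N(z\cdot\bar z'/L)^N$. For $f$ on $\Gamma$ put $T(f)=PfP$. Antinormal ordering gives $H/\bar n=T(h_N)$, where $h_N-h=O(1/N)$ together with its derivatives.

The kernel is bounded by $\mathcal N e^{-cN\,{\rm dist}^2}$, with the distance taken in $\Gamma$. Schur's test then gives $\|[P,f]\|=O(N^{-1/2})$ for Lipschitz $f$.

*(i) Weyl law.* For dihedrally invariant $f$, the eigenvalue distribution of $T(f)$ in our sector converges to the distribution of $f$ on $\Gamma$. Indeed, $T(f)^j=T(f^j)+O(N^{-1/2})$ and ${\rm Tr}\,T(f^j)=\mathcal N\int f^j$. For a dihedral element $\pi\ne1$ we have $|z\cdot\overline{\pi z}|<L$ almost everywhere, so ${\rm Tr}\,\pi T(f^j)=o(\mathcal N)$. Averaging over the group gives convergence of all moments.

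*(ii) Localization.* A normalized eigenfunction $\psi$ of $T(f)$ with eigenvalue $\lambda$ has mass $O(N^{-\infty})$ on $\{f\ge\lambda+\eta\}$, for any fixed $\eta>0$. To see this, take a smooth $\chi\ge0$ supported in $\{f\ge\lambda+\eta/2\}$. Since $P(f-\lambda)\psi=0$,

$$\tfrac\eta2\langle\psi,\chi\psi\rangle\le\langle\chi\psi,(f-\lambda)\psi\rangle=\langle[\chi,P]\psi,(f-\lambda)\psi\rangle\le CN^{-1/2}\int_O|\psi|^2+O(e^{-cN}).$$

Here $O$ is any fixed neighborhood of the support of $\chi$. Iterating over nested level sets proves the claim.

**Step 3: two spectra.** Let $g_0>g_L$. Choose small invariant neighborhoods $B'\Subset B$ of the two waves and $\eta>0$ such that, for $g$ near $g_0$, we have $h\ge e_1$ on $B$ and $h\ge e_1+3\eta$ on $B\setminus B'$. Take a smooth invariant $\chi$ with $0\le\chi\le1$, equal to $1$ on $B'$ and supported in $B$. With $C$ large, set

$$f_A=h+C\chi,\qquad f_B=h+C(1-\chi),$$

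and quantize these with $h_N$ in place of $h$.

Consider eigenfunctions with eigenvalue at most $e_1+\eta$. By (ii), those of $f_A$ are concentrated outside $B$, where $\chi=0$. Those of $f_B$ are concentrated in $B'$, where $\chi=1$. Up to $O(N^{-\infty})$, they therefore form one orthonormal family of eigenfunctions of $H/\bar n$. After orthonormalizing, this gives property 3.

**Step 4: different velocities.** Let $\mathcal V_A(e,g)$ and $\mathcal V_B(e,g)$ be the volumes of $\{f_A\le e\}$ and $\{f_B\le e\}$. Being algebraic, $h$ has finitely many critical values. Shrink $\eta$ so that none lies in $(e_1,e_1+\eta]$ at $g=g_0$. In this range the level curves of $\mathcal V_A$ and $\mathcal V_B$ in the $(g,e)$ plane are smooth. Their slopes are the microcanonical averages $\langle W\rangle_A$ and $\langle W\rangle_B$ over the two energy shells.

Since $W$ vanishes quadratically at the plane waves, $\langle W\rangle_B\le C(e-e_1)$. Suppose the two averages agreed for all $e$ in this range. The slabs $S_\theta=\{e_1<f_A<e_1+\theta\}$ would then satisfy

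$$\int_{S_\theta}W\le C\theta\,{\rm vol}(S_\theta)=o(\theta).$$

But $f_A$ takes values both below $e_1$ and above $e_1+\eta$, and $\{W=0\}$ is a torus of codimension $L-1\ge2$. We can therefore join these two regions by a tube of curves on which $W\ge c$. As $f_A$ is Lipschitz, each curve spends a length at least $c\theta$ in $S_\theta$. So $\int_{S_\theta}W\ge c\theta$, a contradiction.

The slopes thus differ at some regular energy, and by continuity they differ by a fixed amount near it. In that neighborhood take a grid of energies $e$ with step $C_1\tau$. For each $e$, let $\mathcal A$ consist of the ordered eigenvalues of $f_A$, as functions of $g$, whose index $i$ satisfies

$$\mathcal V_A(e-c_1\tau,g_0)\le i/D\le\mathcal V_A(e+c_1\tau,g_0).$$

Define $\mathcal B$ likewise from $f_B$. For small $c_1$, the Weyl law at $g_0\pm\tau$ shows that the two families exchange order. The lines are uniformly Lipschitz, so the bundles are disjoint for large $C_1$. There are of order $1/\tau$ bundles, each with of order $\tau D$ lines. After multiplying energies by $\bar n$, Lemma 2 applies with $v=\bar n$ and $\Delta=\bar n/D$. ∎

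### Fixed couplings

Given $R$, call a point $x$ of the open simplex *nonresonant* if $m\cdot\nabla q(x)\ne0$ for all integer vectors $m$ with $\sum_j m_j=0$ and $0<|m|\le R$. The components of $\nabla q(x)$ are then distinct, so the dihedral orbit of $x$ has $2L$ points.

The next lemma is an iterated Schrieffer–Wolff transformation; compare the high-density analysis in [16].

**Lemma 3.** *Let $L\ge5$. For each $K$ there is $R$ with the following property. Let $\mathcal K$ be a compact set of nonresonant points for given couplings. For nearby couplings there is a unitary $\mathcal U$, commuting with the dihedral group, such that*

$$\|(\mathcal UH\mathcal U^\dagger-e_n)|n\rangle\|=O(N^{-K}),\qquad e_n=N^2q(x)+O(1),\qquad x=n/N\in\mathcal K .$$

*For $V=0$, more precisely,*

$$e_n=\frac U2|n|^2+\frac{J^2F_1(x)+J_2^2F_2(x)}U+O(1/N),\qquad F_r=\sum_j\frac{x_j^2+x_{j+r}^2}{(x_j-x_{j+r})^2}. \tag{3}$$

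*The error bounds on $e_n$ also hold for its derivatives in the couplings.*

*Proof.* Say that a matrix has *order $N^a$* on an open set if its entries there are $A_{n+m,n}=N^a\alpha_m(n/N)$, with $|m|$ bounded. The functions $\alpha_m$ may depend on $N$, but all their derivatives in $x$ and in the couplings must be locally bounded uniformly in $N$.

The commutator of matrices of orders $N^a$ and $N^b$ has order $N^{a+b-1}$, because its entries are sums of

$$N^{a+b}\big[\alpha_{m'}(x+m''/N)\,\beta_{m''}(x)-\beta_{m''}(x+m'/N)\,\alpha_{m'}(x)\big].$$

If one factor has compact support in the open set, the operator norm of the commutator is $O(N^{a+b-1})$. The diagonal part $H_0=N^2q$ has order $N^2$, and the hopping has order $N$.

Choose invariant open sets $O_0\Supset O_1\Supset\dots\supset\mathcal K$ of nonresonant points. Choose invariant smooth cutoffs $\chi_j$, supported in $O_j$ and equal to $1$ near $\overline{O_{j+1}}$. Start from $H^{(0)}=H$. Assume that $H^{(j)}-H_0$ has order $N$, and that its off-diagonal part has order $N^{1-j}$ on $O_j$. For $n'\ne n$ and $\bar x=(n+n')/2N$, define the real antisymmetric matrix

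$$S_{n'n}=\chi_j(\bar x)\,\frac{H^{(j)}_{n'n}}{N\,(n'-n)\cdot\nabla q(\bar x)} .$$

Since $q$ is quadratic, the denominator equals $H_0(n')-H_0(n)$. The matrix $S$ has order $N^{-j}$, and $[S,H_0]$ cancels the off-diagonal part of $H^{(j)}$ on $O_{j+1}$. Put

$$H^{(j+1)}=\sum_{i<K+2}{\rm ad}_S^i\,H^{(j)}/i!\,.$$

By Taylor's formula this differs from $e^SH^{(j)}e^{-S}$ by $O(N^{-K})$ in norm. The term $[S,H^{(j)}-H_0]$ has order $N^{-j}$, and the terms with $i\ge2$ have order $N^{-2j}$. This continues the induction. After $K+1$ steps the off-diagonal part on $\mathcal K$ is $O(N^{-K})$. The vectors $m$ that occur are bounded in terms of $K$ alone, which fixes $R$.

The first step changes the diagonal by the usual second-order energy, up to $O(1/N)$. Later steps change it by $O(1/N)$. For $V=0$, a bond with hopping $J$ and occupations $a,b$ contributes

$$\frac{J^2}U\left[\frac{a(b+1)}{a-b-1}+\frac{b(a+1)}{b-a-1}\right]=\frac{J^2}U\,\frac{a^2+b^2+a+b}{(a-b)^2-1},$$

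which gives (3). ∎

Symmetrizing $\mathcal U^\dagger|n\rangle$ over distinct orbits gives orthonormal approximate eigenvectors in our sector. The lines $e_n$ therefore have property 3.

**Theorem 2.** *Let $L\ge6$, $U\ne0$ and $J_2=V=0$. With $J$ as the varied coupling, repulsion fails at every $J_0\ne0$.*

*Proof.* The points $n$ with $|n|^2=Q$ lie on a sphere about the uniform configuration. We use two classical facts on a coset of a finite-index sublattice in a positive definite integral lattice of rank $k\ge5$ [17, chapters 10 and 11]:

- The number of its vectors $y$ with $|y|^2=m$ is $O(m^{k/2-1})$.
- For a homogeneous harmonic polynomial $Y$ of positive degree, the sum of $Y(y/|y|)$ over these vectors is $O(m^{k/4})$. This is Hecke's bound for the associated theta cusp form.

Apply these to $y=Ln-N(1,\dots,1)$, with $k=L-1$. Only $L$ cosets occur. Each sphere thus carries at most $CN^{L-3}$ points, which are uniformly distributed up to errors $o(N^{L-3})$.

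Fix a sphere $\Sigma$ about the center, contained in the open simplex. By volume counting, in any interval of radii close to that of $\Sigma$, the mean number of points per integer $Q$ is at least $cN^{L-3}$ for large $N$. With the upper bound, a fixed fraction of these $Q$ are *good*, meaning that they carry at least $cN^{L-3}/2$ points. By the pigeonhole principle, there is an integer $1\le d\le d_{\max}$ such that $Q$ and $Q+d$ are both good for a fixed fraction of the $Q$. Here $d$ may depend on $N$, but $d_{\max}$ depends neither on $N$ nor on the interval of radii.

The function $F=F_1$ diverges at $x_j=x_{j+1}$, so it takes all large values on $\Sigma$. Nonresonant points where $F|_\Sigma$ has nonzero gradient are open and dense in $\Sigma$. The values of $F$ at such points form an open set that is dense in a half-line, and this set meets each of its translates. For every $d\le d_{\max}$ we can therefore find two such points $x,x'$ with

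$$F(x)-F(x')=dU^2/2J_0^2=:\phi .$$

Choose small neighborhoods $\Omega,\Omega'$ of them with disjoint dihedral images, and then a correspondingly small interval of radii.

Take $f$ on a grid of step $C_1\tau$ in a small fixed interval around $F(x')$. For each good pair $Q,Q+d$ put

$$\mathcal A=\{e_n:\ n/N\in\Omega,\ |n|^2=Q,\ |F(n/N)-f-\phi|\le c_1\tau\},$$

$$\mathcal B=\{e_n:\ n/N\in\Omega',\ |n|^2=Q+d,\ |F(n/N)-f|\le c_1\tau\}.$$

By uniform distribution, each family has of order $\tau N^{L-3}$ lines. By (3), a line of $\mathcal A$ minus a line of $\mathcal B$ equals

$$\tfrac12Ud\,(J^2/J_0^2-1)+O(c_1\tau)+O(1/N).$$

For small $c_1$ this has opposite signs at $J_0\pm\tau$.

The bundle lies within $O(\tau)$ of $U(Q+d)/2+J^2f/U$. The bundles are therefore disjoint when $C_1$ is large and the range of $f$ is small. There are of order $N^2/\tau$ of them, and $q$ has a bounded density on the simplex. Lemma 2 applies with $v=1$ and $\Delta=N^2/D\asymp N^{3-L}$. ∎

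## 3. Perturbing the ring

### Next-nearest-neighbor hopping

Both mechanisms persist when $J_2\neq0$.

**Theorem 3.** *(a) In the mean-field scaling let $L\ge5$, with $J,J_2,w$ arbitrary. If (2) holds at $g$ for a momentum $k$ with $\varepsilon(k)>\min\varepsilon$, then repulsion fails at $g$.*

*(b) At fixed couplings let $L\ge6$, $U\ne0$, $V=0$ and $J_2=\kappa J$, with $\kappa$ fixed. Then repulsion fails at every $J\ne0$.*

*Proof.* Steps 2–4 of Theorem 1 used only that the plane wave is a nondegenerate local minimum and not a global one. This proves (a). For (b), repeat the proof of Theorem 2 with $F=F_1+\kappa^2F_2$, which still diverges at $x_j=x_{j+1}$. ∎

### Nearest-neighbor interaction

Varying $V$ at fixed couplings also gives a bound with an explicit constant. Let $R_N(\sigma)$ be $1/D$ times the number of unordered pairs of levels at unfolded distance at most $\sigma$. Poisson statistics gives $\sigma$, and the GOE gives $O(\sigma^2)$.

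**Theorem 4.** *Fix $L\ge5$, $U\ne0$ and arbitrary $J,J_2$. Repulsion fails at every $V$ with $U+2V\cos p\ne0$ for all momenta $p\ne0$. Moreover, for every bounded interval $I$ and every $\sigma>0$,*

$$\liminf_{N\to\infty}\frac1{|I|}\int_IR_N(\sigma)\,dV\ \ge\ \sigma. \tag{4}$$

*Proof.* The condition on $V$ makes $q$ a nondegenerate quadratic form about the center of the simplex, in $L-1\ge4$ variables. Its density $\rho_V$ is then bounded, and the resonant points lie on finitely many hyperplanes.

Since $U\neq0$ and $\cos p$ is not constant for $p\ne0$, the gradients of $q$ and $u$ are independent almost everywhere. Take a small nonresonant ball where they are independent, with disjoint dihedral images, and let $u_0$ be the value of $u$ at its center. For $e$ on a grid of step $C_1\tau$, consider the points $n/N$ of the ball with $|q-e|\le c_1\tau$ at the central value of $V$. Let $\mathcal A$ be the lines with $u>u_0+c$, and $\mathcal B$ those with $u<u_0-c$. The slopes are $N^2u+O(1)$, so these form bundles. Lemma 2 applies with $v=N^2$ and $\Delta=N^2/D$.

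For (4), take $x,x'$ with $u(x)\ne u(x')$, and let $V_*$ be the value of $V$ at which $q(x)=q(x')$. Restrict at first to a compact set of pairs with $V_*$ in the interior of $I$, for which both points are nonresonant at $V_*$. Require also that $\rho_V(e)$ be positive and continuous near $(V_*,q(x))$. Cut $I$ into finitely many pieces, so that Lemma 3 applies on each.

The two lines cross at $V_*+O(N^{-2})$. They stay within unfolded distance $\sigma$ on a $V$-interval of length

$$\frac{2\sigma+o(1)}{D\,\rho_{V_*}(q(x))\,|u(x)-u(x')|}.$$

Sum over pairs of orbits, of which there are about $D^2/2$ in all, and divide by $D|I|$. This gives a Riemann sum, and omitted pairs contribute nonnegatively. The compact sets exhaust all pairs with $V_*\in I$ up to measure zero. With $x,x'$ independent and uniform, the left side of (4) is therefore at least

$$\frac\sigma{|I|}\,\mathbb E\,\frac{\mathbf 1(V_*\in I)}{\rho_{V_*}(q(x))\,|u(x)-u(x')|}=\frac\sigma{|I|}\int_IdV\,\mathbb E\,\frac{\delta(q(x)-q(x'))}{\rho_V(q(x))}=\sigma .\qquad∎$$

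The right side of (4) does not depend on $L$. The bound therefore also holds along sequences with $L\to\infty$, provided the filling grows fast enough.

### Occupation cutoff

We now return to unit filling, $N=L$, and set $U=V=0$. The truncated Hamiltonian is the compression of $H$ to the states with all $n_j\le M$, where $M<N$. We keep $D$ for the untruncated dimension and put

$$\epsilon=2L\exp\left[-\frac{(M-N/2)^2}{4L}\right].$$

This tends to zero whenever $|M-N/2|\ge3\sqrt{L\ln L}$ and $L\to\infty$.

**Theorem 5.** *(a) Let $M>N/2$, with $J,J_2$ arbitrary. At least $(1-\epsilon)D$ linearly independent free eigenstates in the sector obey the cutoff. The truncated Hamiltonian has at most*

$$\big[\epsilon+4L(2L+1)2^{-L/2}\big]D$$

*distinct eigenvalues in the sector.*

*(b) Let $M<N/2$, let $L$ be an odd prime and $J\neq0$, and let $J_2/J$ lie outside a finite set that does not contain $0$. The free eigenstates in the sector that obey the cutoff span at most $\epsilon D$ dimensions.*

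Above the threshold, therefore, almost every spacing is exactly zero, and the spacing ratio is undefined for almost every level.

*Proof.* Let $a_k$ be the momentum modes. Pass to the modes $(a_k\pm a_{-k})/\sqrt2$ for $0<k<\pi$, which are even and odd under reflection about site $0$. Together with $a_0$, and $a_\pi$ if present, there are $l=\lfloor L/2\rfloor+1$ even modes. Let $N_e$ count the particles in them. The site operator $b_0$ contains every even mode with a nonzero coefficient, and no odd mode.

The joint eigenspaces of the occupations $m_k$ of the sets $\{k,-k\}$ will be called multiplets. On each multiplet $H$ is a scalar, and both $N_e$ and the dihedral group preserve it. There are $\binom{L+l-1}{L}\le2^{3L/2}$ multiplets.

We first bound the tails of $N_e$. Encode a Fock state of the new modes, even modes first, by $L-1$ bars among $2L-1$ positions. Then $N_e>M$ exactly when the first $M+l$ positions contain at most $l-1$ bars. For a uniformly chosen state, this number of bars is hypergeometric, with mean between $(M+l-1)/2$ and $(M+l)/2$.

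For $M>N/2$ the event $N_e>M$ requires a deviation of at least $|M-N/2|/2$ from the mean. The same holds for the event $N_e\le M$ when $M<N/2$. Hoeffding's inequality for sampling without replacement [18] bounds a one-sided deviation $y$ in $n$ draws by $e^{-2y^2/n}$. As $n<2L$, in each case the event selects a subspace of dimension at most

$$\mathcal N e^{-(M-N/2)^2/4L}\le\epsilon D. \tag{5}$$

(a) In each multiplet, take the dihedrally invariant vectors that have no component with $N_e>M$. By (5), these have total dimension at least $(1-\epsilon)D$. Such a vector satisfies $b_0^{M+1}\psi=0$, so it has at most $M$ bosons on site $0$. By translation invariance the same holds on every site. It is thus an eigenvector of the truncated Hamiltonian, with its free energy.

These vectors carry at most $2^{3L/2}$ distinct eigenvalues, and at most $\epsilon D$ other levels remain. The claim follows from $D\ge4^L/[4L(2L+1)]$.

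(b) For prime $L$, the only rational linear relation among the $L$th roots of unity is that their sum vanishes. At fixed $N$ and $J_2=0$, distinct multiplets therefore have distinct energies. This remains true for all but finitely many $J_2/J$. Every free eigenstate then lies in a single multiplet.

Within a multiplet, a Fock state of the new modes is determined by its odd occupations, which $b_0^{M+1}$ leaves unchanged. Different basis states thus have orthogonal images under $b_0^{M+1}$, and the image is nonzero exactly when $N_e>M$. Any eigenstate obeying the cutoff must therefore lie in the subspace $N_e\le M$. Now apply (5). ∎

## 4. Conclusion

On a ring of fixed length there is no critical particle number beyond which the spectrum becomes GOE. For $L\ge6$ the Wigner–Dyson limit fails for almost all fixed couplings, both in the bare and in the extended model. Averaged over $V$, close pairs of levels are at least as frequent as in a Poisson spectrum.

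Rescaling the interaction with $N$ does not restore the limit once persistent currents are metastable, which in the bare model means $U\bar n>g_L$. The constant in (1) may be very small in that case. The result is thus compatible with the close agreement with the GOE seen numerically, and it does not exclude GOE statistics in individual energy windows.

For free bosons at unit filling, the GOE behavior reported for $M<N$ in [4] cannot persist at large sizes when $M/N$ stays above $1/2$. For prime lengths, $N/2$ is the sharp threshold for the survival of the free eigenstates.

The statistics below that threshold remains open, as does the range $0<g\le g_L$. Whether the interacting ring becomes GOE as $L\to\infty$ at unit filling is also still unproved.
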